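# A short proof of the Ésik–Kozen theorem on free quasi-regular algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Δ be a quasi-regular family of trees, and fix a set of inequalities between finite terms. Ésik and Kozen proved that the free Δ-algebra satisfying these inequalities consists of the values of Δ-trees in the free ω-continuous one, and that it is the completion of the free ordered algebra by Δ-ideals. We prove both assertions from the definitions, by showing that the two algebras satisfy the same inequalities between trees, namely those valid in all Δ-algebras of the variety. The proof uses no monads and no universal property of ideal completion.

## 1. Previous work and what is new

Infinite trees form the free continuous algebras [4]. Bloom [2] showed that ideal completion preserves inequalities between finite terms and gives the free continuous extension of an ordered algebra; see also [6]. Algebras in which only certain definable suprema must exist were studied by Tiuryn [11] and Gallier [3]. Ésik and Kozen [1, Theorem 5.1] described the free algebras for every quasi-regular family Δ and every set of inequalities between finite terms.

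Theirs is, to my knowledge, the only published proof in this generality. It has three stages.

1. It develops Eilenberg–Moore algebras for Δ, and a universal property of extensions by submonads of the ideal monad [1, Theorems 3.2, 4.5, 4.7].
2. To prove freeness, it completes each target algebra by ideals, maps into the completion, and returns to the target by a supremum morphism defined on a subalgebra.
3. To identify the completion by Δ-ideals, it constructs two mutually inverse morphisms from freeness and the universal property.

**The contribution of this note is a simpler proof of the same theorem.** One cycle of three implications replaces stages 2 and 3. The ideals of the free ordered algebra serve only as a test model, so the theory of free extensions is not needed at all. Of stage 1, only a substitution rule remains, and we prove it with a single truncation.

The ingredients are classical, and all three lemmas are proved here. Lemma 1 is the substance of [1, Theorem 4.5]. Lemma 2 adapts Birkhoff's argument for free algebras. Lemma 3 is the preservation half of Bloom's theorem. Comparing infinite trees through finite approximants is a standard method of algebraic semantics [6, 10]. Testing inequalities in one canonical model is familiar from Kleene algebra [7] and context-free languages [5]. It is also used in [8], for algebras on complete lattices with linear regular equations.

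## 2. Definitions and statement

Fix a ranked alphabet Σ, of any cardinality. An *ordered algebra* is a Σ-algebra with a partial order, a least element ⊥, and monotone operations. *Homomorphisms* are monotone and preserve ⊥ and the operations. Directed sets are nonempty. For subsets $S_j$ of an algebra, write
$$f(S_1,\dots,S_k)=\{f(a_1,\dots,a_k): a_j\in S_j\}.$$

**Trees.** A *tree* over a set $Y$ (a partial coterm in [1]) is a finite or infinite Σ-term with variables in $Y$, in which subterms may be missing. The empty tree is ⊥. Write $s\le t$ if $s$ is obtained from $t$ by erasing subtrees, and $s\ll t$ if in addition $s$ is finite. If σ maps variables to trees, $t\sigma$ is the result of substituting $\sigma(y)$ for each variable $y$ in $t$.

Given an ordered algebra $A$ and a map $v:Y\to A$, a finite tree $s$ has its usual value $s[v]$, which is monotone in $s$ and in $v$. For any tree $t$ put
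$$S(t,v)=\{s[v]:s\ll t\},\qquad t[v]=\sup S(t,v)\quad\text{if this supremum exists}.$$
The set $S(t,v)$ is countable and directed. For finite $t$ the two meanings of $t[v]$ agree.

**Δ-algebras.** A *quasi-regular family* Δ assigns to each set $Y$ a set $\Delta Y$ of trees over $Y$ that contains all finite ones. It is required that $t\sigma\in\Delta Z$ whenever $t\in\Delta Y$ and $\sigma:Y\to\Delta Z$. In particular, $\Delta Y$ is closed under the operations.

The *Δ-sets* of $A$ are the sets $S(t,v)$ with $t\in\Delta Y$ and $v:Y\to A$. (In [1], $Y=A$ and $v=\mathrm{id}$. Renaming each variable $y$ as $v(y)$ shows that this gives the same sets.) We call $A$ a *Δ-algebra* if every Δ-set has a supremum and
$$f(\sup S_1,\dots,\sup S_k)=\sup f(S_1,\dots,S_k)\tag{1}$$
for all $f\in\Sigma_k$ and all Δ-sets $S_j$. A *morphism* of Δ-algebras is a monotone map $h:A\to B$ such that
$$h(t[v])=t[h\circ v]\qquad(t\in\Delta Y,\ v:Y\to A).\tag{2}$$
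For finite $t$, condition (2) says that $h$ is a homomorphism. A homomorphism maps $S(t,v)$ onto $S(t,h\circ v)$, so the morphisms are exactly the homomorphisms that preserve suprema of Δ-sets.

Replacing "Δ-set" by "countable directed set" defines *ω-continuous* algebras and homomorphisms. These are therefore Δ-algebras and morphisms of Δ-algebras.

**Ideals.** An *ideal* of an ordered algebra $P$ is a directed, downward closed subset. Write ${\downarrow}S$ for the downward closure of $S$. A monotone image of a directed set is directed, so the ideals form an ordered algebra $\mathrm{Idl}(P)$ under inclusion, with least element $\{\bot\}$ and operations
$$(C_1,\dots,C_k)\mapsto{\downarrow}f(C_1,\dots,C_k).$$
A *Δ-ideal* is the downward closure of a Δ-set. The *completion of $P$ by Δ-ideals*, written $I_\Delta P$, is the set of Δ-ideals with this order and these operations.

**Varieties.** Fix a set $E$ of inequalities between finite trees. Let $\mathcal V$, $\mathcal V_\Delta$ and $\mathcal V_\omega$ consist of the ordered algebras, Δ-algebras and ω-continuous algebras that satisfy $E$, each with its own morphisms. For a set $X$, let
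$$p:X\to FX,\qquad w:X\to F_\omega X$$
be the free algebras in $\mathcal V$ and $\mathcal V_\omega$. The algebra $FX$ consists of the finite trees modulo $E$, so each of its elements is $s[p]$ for some finite $s$. About $F_\omega X$ we use only the definition of freeness.

> **Theorem** (Ésik–Kozen). The subset $F_\Delta X=\{t[w]:t\in\Delta X\}$ of $F_\omega X$ is a Δ-subalgebra, and it is the free algebra on $X$ in $\mathcal V_\Delta$. It is isomorphic to $I_\Delta(FX)$.

## 3. The proof

For $\sigma:Y\to\Delta X$ and a map $a$ from $X$ to a Δ-algebra, let $\sigma[a]$ denote the map $y\mapsto\sigma(y)[a]$.

**Lemma 1.** For every $t\in\Delta Y$ we have $(t\sigma)[a]=t[\sigma[a]]$.

*Proof.* The map $u\mapsto u[a]$ on $\Delta X$ is monotone, since $S(u,a)$ grows with $u$. It commutes with the operations by (1), since the finite trees below $f(u_1,\dots,u_k)$ are ⊥ and the trees $f(s_1,\dots,s_k)$ with $s_j\ll u_j$. By induction, the lemma holds for finite $t$.

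Now let $t$ be arbitrary. If $s\ll t$, then $s\sigma\le t\sigma$. Moreover, every $r\ll t\sigma$ lies below some such $s\sigma$: obtain $s$ from $t$ by erasing all nodes deeper than those of $r$. Hence
$$(t\sigma)[a]=\sup_{s\ll t}\,(s\sigma)[a]=\sup_{s\ll t}\,s[\sigma[a]]=t[\sigma[a]].\qquad\square$$

**Lemma 2.** Let $A,B$ be Δ-algebras, let $a:X\to A$ and $b:X\to B$, and put $\langle b\rangle=\{t[b]:t\in\Delta X\}$.

(a) The set $\langle b\rangle$ is a Δ-subalgebra of $B$: it contains $t[v]$ for all $t\in\Delta Y$ and $v:Y\to\langle b\rangle$.

(b) Suppose that $t[b]\le u[b]$ implies $t[a]\le u[a]$ for all $t,u\in\Delta X$. Then there is exactly one morphism $h:\langle b\rangle\to A$ with $h\circ b=a$.

*Proof.* (a) Choose $\sigma:Y\to\Delta X$ with $v=\sigma[b]$. By Lemma 1, $t[v]=(t\sigma)[b]\in\langle b\rangle$. Thus $\langle b\rangle$ contains ⊥, is closed under the operations, and contains the suprema in $B$ of its Δ-sets. It therefore inherits (1).

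(b) Condition (2) forces $h(t[b])=t[a]$. By hypothesis, this rule gives a well-defined monotone map, and $h\circ b=a$. With $v$ and σ as above we have $h\circ v=\sigma[a]$, so Lemma 1 gives
$$h(t[v])=h((t\sigma)[b])=(t\sigma)[a]=t[h\circ v].\qquad\square$$

For a map $v$ from $Y$ to an ordered algebra $P$, let $v^{\downarrow}:Y\to\mathrm{Idl}(P)$ send $y$ to ${\downarrow}\{v(y)\}$.

**Lemma 3.** If $P\in\mathcal V$, then $\mathrm{Idl}(P)\in\mathcal V_\omega$, and every tree $t$ over $Y$ satisfies
$$t[v^{\downarrow}]={\downarrow}S(t,v).\tag{3}$$

*Proof.* Directed unions of ideals are ideals, and the operations, being defined elementwise, preserve these unions. So $\mathrm{Idl}(P)$ is ω-continuous. For a finite tree $s$ and any $C:Y\to\mathrm{Idl}(P)$,
$$s[C]={\downarrow}\Big\{s[c]:c\in\prod_{y\in Y}C(y)\Big\}.\tag{4}$$
This is clear for variables, constants and ⊥. For $s=f(s_1,\dots,s_k)$, induction shows that $s[C]$ is the downward closure of the elements $f(s_1[c_1],\dots,s_k[c_k])$, with each $c_j$ in the product. The product is directed, so $c_1,\dots,c_k$ can be replaced by a common upper bound. This proves (4).

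By (4), every inequality between finite trees that holds in $P$ holds in $\mathrm{Idl}(P)$. Also by (4), $s[v^{\downarrow}]={\downarrow}\{s[v]\}$. Taking the union over $s\ll t$ gives (3). $\square$

**Proof of the theorem.** Put $I=\mathrm{Idl}(FX)$ and $i=p^{\downarrow}:X\to I$. We claim that for $t,u\in\Delta X$ the following are equivalent:

- (i) $t[w]\le u[w]$;
- (ii) $t[i]\subseteq u[i]$;
- (iii) $t[a]\le u[a]$ for every $A\in\mathcal V_\Delta$ and every $a:X\to A$.

*(i) ⇒ (ii).* Since $I\in\mathcal V_\omega$, some ω-continuous homomorphism $F_\omega X\to I$ carries $w$ to $i$. Apply it to (i), using (2).

*(ii) ⇒ (iii).* Let $s\ll t$. By (3), there is $r\ll u$ with $s[p]\le r[p]$. Some homomorphism $FX\to A$ carries $p$ to $a$, so $s[a]\le r[a]\le u[a]$. Take the supremum over $s$.

*(iii) ⇒ (i).* Take $A=F_\omega X$ and $a=w$.

By Lemma 2(a), $\langle w\rangle=F_\Delta X$ and $\langle i\rangle$ are Δ-algebras. They satisfy $E$ because $F_\omega X$ and $I$ do. By the claim and Lemma 2(b), both are free on $X$ in $\mathcal V_\Delta$. Hence they are isomorphic, by $t[w]\mapsto t[i]$.

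It remains to check that $\langle i\rangle=I_\Delta(FX)$. By (3), the Δ-ideals are exactly the values $t[v^{\downarrow}]$ with $t\in\Delta Y$ and $v:Y\to FX$. Taking $v=p$ shows that every element of $\langle i\rangle$ is a Δ-ideal. Conversely, every principal ideal of $FX$ has the form ${\downarrow}\{s[p]\}=s[i]$ with $s$ finite. So each $v^{\downarrow}$ takes its values in $\langle i\rangle$, and $t[v^{\downarrow}]\in\langle i\rangle$ by Lemma 2(a). $\blacksquare$

## 4. Remarks

The proof above is complete. The first two remarks confirm that no work is hidden in the conventions of Section 2.

**The monadic definition.** Our Δ-algebras are those of [1, Definition 4.4]. Ésik and Kozen identify them with ordered algebras carrying an Eilenberg–Moore structure $\varepsilon:\Delta A\to A$ that is a homomorphism preserving suprema of Δ-sets. This identification also follows from Lemma 1.

Given a Δ-algebra, put $\varepsilon(t)=t[\mathrm{id}]$. The unit law is immediate, and the associative law is Lemma 1 with σ and $a$ identity maps. The Δ-sets of $\Delta A$ are the sets $\{s\sigma:s\ll t\}$, with suprema $t\sigma$. The proof of Lemma 1 shows that ε is a homomorphism preserving these suprema.

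Conversely, any such ε is ordinary evaluation on finite trees, so $\varepsilon(t)=\sup S(t,\mathrm{id})$. Then (1) is the statement that ε commutes with $f$.

**Existence of $F_\omega X$.** The statement of the theorem presupposes this algebra. Its existence needs only the usual product argument (cf. [9, Chapter V]). Let $\kappa=(|X|+|\Sigma|+2)^{\aleph_0}$. In an ω-continuous algebra, the closure of an image of $X$ under ⊥, the operations and countable directed suprema has at most κ elements. Form the product over all pairs $(A,a)$, where $A\in\mathcal V_\omega$ is carried by a subset of κ and $a:X\to A$. The closure of the image of $X$ in this product is free. The projections supply the required morphisms, and these are unique because the set on which two morphisms agree is closed.

**The universal property is a consequence.** The original proof applies [1, Theorem 3.2] to the Δ-ideals. Here that instance follows afterwards. Let $P$ be any ordered algebra and $g:P\to A$ a homomorphism into a Δ-algebra. Apply Lemma 3 with $E=\emptyset$, and put $b=\mathrm{id}_P^{\downarrow}$, so that $\langle b\rangle=I_\Delta P$. The argument for (ii) ⇒ (iii) shows that $t[b]\subseteq u[b]$ implies $t[g]\le u[g]$. By Lemma 2(b), $g$ extends uniquely to a morphism $I_\Delta P\to A$.

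**Several sorts.** The application to iteration theories in [1] uses a many-sorted signature. The proof applies unchanged when each sort has its own ⊥ and all maps and substitutions respect sorts.
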